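\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\es}{\varnothing}
\def\lev{\mathsf{lev}}
\def\tp{\mathsf{top}}

\title{Multispecies zero range processes and interchangeable queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weber's theorem says that two exponential servers in tandem can be exchanged without changing the law of the output, whatever the input. Ayyer, Mandelshtam and Martin used it to show that the multispecies totally asymmetric zero range process, whose partition function is the modified Macdonald polynomial $\tilde H_\lambda(X;1,t)$, has a pathwise symmetry in its site parameters when $t=0$. They asked whether this symmetry persists for $t>0$.

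We prove that it does, and we determine all deterministic initial states for which it holds. More generally, we classify the interchangeable pairs of Markovian stations in which customers leave one at a time, at rates depending on the set of customers present. Apart from trivial constructions, the rates must be built from the coefficients $\prod_{i\ne j}(tz_j-z_i)/(z_j-z_i)$ of the Macdonald difference operator or their degenerations.
\end{abstract}
\maketitle

\section{Introduction}
The {\em multispecies totally asymmetric zero range process} (mTAZRP) is a Markov chain on a ring of $n$ sites. It has parameters $t\ge0$ and $x_1,\ldots,x_n>0$, and its particles have species $\lambda_1\ge\cdots\ge\lambda_N$, larger species being stronger. A site may hold any number of particles. The $a$th strongest particle at site $k$ jumps to site $k+1$ (modulo $n$) at rate $x_k^{-1}t^{a-1}$. These rates go back to Takeyama \cite{Ta}.

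Ayyer, Mandelshtam and Martin \cite{AMM} expressed the stationary distribution through fillings weighted by queue inversions, and identified the partition function with $\tilde H_\lambda(x_1,\ldots,x_n;1,t)$. Aggarwal, Nicoletti and Petrov \cite{ANP} later constructed this distribution from the Yang--Baxter equation. By \cite[Theorem 1.2]{AMM}, the stationary law of the configuration on sites $1,\ldots,\ell$ is symmetric in $x_{\ell+1},\ldots,x_n$.

For $t=0$, Ayyer, Mandelshtam and Martin proved that the whole {\em path} of the process on sites $1,\ldots,\ell$ has this symmetry, both in stationarity and when the other sites start empty. Their proof rests on Weber's interchangeability theorem for exponential servers \cite{W79}; see also \cite{An,Le,TW} and the multi-class version in \cite{MP}. They posed the case $t>0$ as an open problem \cite[Section 1]{AMM}. Our first result solves it.

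\begin{theorem}\label{T:ring}
Let $t\ge0$ and $1\le\ell\le n-2$. Consider the law of the path of the mTAZRP restricted to sites $1,\ldots,\ell$.
\begin{enumerate}
\item For the stationary process, this law is symmetric in $x_{\ell+1},\ldots,x_n$.
\item For a deterministic initial state, this law is symmetric in $x_{\ell+1},\ldots,x_n$ if and only if the sites $\ell+2,\ldots,n$ are initially empty.
\end{enumerate}
\end{theorem}

It is natural to ask which other rates have this property. Let $I$ be a finite set of customers. In a {\em station} $f$, customer $j$ leaves at rate $f(S,j)$ when $S\subseteq I$ is the set of customers present. Two stations are {\em interchangeable} if, for all arrival times, the joint law of the exit times from the two stations in tandem does not depend on which station comes first. We call $(f,g)$ a {\em Macdonald pair} if
\begin{align}\label{E:generic}
f(S,j)=\Big(x+\frac{c}{z_j}\Big)\prod_{i\in S,\,i\ne j}\frac{tz_j-z_i}{z_j-z_i},\qquad
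g(S,j)=\Big(y+\frac{c}{z_j}\Big)\prod_{i\in S,\,i\ne j}\frac{tz_j-z_i}{z_j-z_i}
\end{align}
with $x\ne y$, or if it is one of the degenerate forms listed in Definition \ref{D:pair}. The products in \eqref{E:generic} are the coefficients of the first Macdonald difference operator \cite[Chapter VI, Section 3]{Mac}. The mTAZRP is the limit $z_1\ll z_2\ll\cdots$ with $c=0$. Our main result is a complete classification.

\begin{theorem}\label{T:main}
Two stations $f$ and $g$ are interchangeable if and only if the customers can be partitioned into non-interacting blocks such that, on each block, either $f=g$ or $(f,g)$ is a Macdonald pair.
\end{theorem}

The proofs use a swap operator, which exchanges two stations by moving customers from the second back to the first.

\begin{remark}
Swap operators for single-species systems were developed by Petrov \cite{Pe}, and Petrov and Saenz \cite{PS} applied them to trajectories. We follow their idea of deducing symmetry from an intertwining relation. For the mTAZRP rates, our operator reduces, once labels are forgotten, to a limit of the factorized stochastic $R$-matrix of Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO}. Weber \cite{W92} extended his theorem to heterogeneous customers, and the case $t=0$ of Definition \ref{D:pair} contains an analogue for priority service. Ayyer and Martin \cite{AM} proved a pathwise symmetry for the multispecies PushTASEP.

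To our knowledge, neither the interchangeability of the stations \eqref{E:generic} nor the converse in Theorem \ref{T:main} has appeared before. Our proofs do not depend on the results just cited.
\end{remark}

Section \ref{S:2} defines stations and Macdonald pairs, and Section \ref{S:3} introduces the operators. Section \ref{S:4} reduces the main results to three statements, which are proved in Sections \ref{S:5} and \ref{S:6}. Section \ref{S:7} completes the proofs.

\section{Preliminaries and notations}\label{S:2}
We write $[m]=1+t+\cdots+t^{m-1}$, with $[0]=0$. We abbreviate $S\cup\{i\}$ to $S+i$, $S\setminus\{i\}$ to $S-i$, and sets such as $\{i,j\}$ to $ij$.

\begin{definition}[Station]
A {\em station} on $I$ is a family of numbers $f(S,j)\ge0$, for $j\in S\subseteq I$, whose total rate $r_f(S)=\sum_{j\in S}f(S,j)$ is positive whenever $S\ne\es$. We put $r_f(\es)=0$ and $f_j=f(\{j\},j)>0$.
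\end{definition}

The {\em tandem} $(f,g)$ starts empty. Customer $i$ joins station $f$ at a prescribed arrival time in $[0,\infty]$, passes to station $g$ on leaving $f$, and {\em exits} on leaving $g$. Thus $f$ and $g$ are interchangeable if the exit times have the same joint law in $(f,g)$ and in $(g,f)$ for every choice of arrival times.

A partition of $I$ consists of {\em non-interacting blocks} if $f(S,j)=f(S\cap J,j)$ and $g(S,j)=g(S\cap J,j)$ for every block $J$ and every $j\in S\cap J$. Different blocks then evolve independently.

Given numbers $a_{ij}$ for $i\ne j$, and disjoint sets $M$ and $C$, let
\[
a(M,C)=\prod_{i\in M,\ j\in C}a_{ij},\qquad p_{ij}=1-a_{ij}.
\]
One may think of $a_{ij}$ as the factor by which the presence of $i$ multiplies the rate of $j$.

\begin{definition}[Macdonald pair]\label{D:pair}
Stations $f$ and $g$ on a set $J$ form a {\em Macdonald pair} if, for some $d\ne0$,
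\begin{align}\label{E:form}
f(S,j)=(g_j+d)\,a(S-j,j),\qquad g(S,j)=g_j\,a(S-j,j),
\end{align}
where the $a_{ij}$ and $g_j$ are of one of the following types. All parameters are real.

{\em Trigonometric type.} Here $t>-1$, and $J=L_1\sqcup\cdots\sqcup L_b$ is divided into {\em levels}; we write $\lev(j)=s$ if $j\in L_s$. The numbers $z_j$ are nonzero and distinct within each level, and
\[
a_{ij}=\begin{cases}t,&\lev(i)<\lev(j),\\[2pt]
\dfrac{tz_j-z_i}{z_j-z_i},&\lev(i)=\lev(j),\\[8pt]
1,&\lev(i)>\lev(j),\end{cases}
\qquad g_j=y_{\lev(j)}+v_j,\qquad
v_j=\begin{cases}c/z_j,&j\in L_1,\\0,&j\notin L_1.\end{cases}
\]
If $t\ne0$, we require $y_1=\cdots=y_b$.

{\em Rational type.} Here $t=1$, the $z_j$ are distinct, $a_{ij}=1+1/(z_j-z_i)$ and $g_j=y+cz_j$.
\end{definition}

A Macdonald pair is {\em uniform} if it is rational, or trigonometric with all $y_s$ equal to one number $y$. For a uniform pair we set $e=-c$ in the rational case and $e=(1-t)y$ in the trigonometric case. Every non-uniform pair has $t=0$.

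\begin{example}\label{Ex:zrp}
Label the particles of the mTAZRP by $1,\ldots,N$ in weakly decreasing order of species. Let particle $j$ leave site $k$, with content $S$, at rate $x_k^{-1}t^{|\{i\in S:\,i<j\}|}$. Forgetting the labels gives back the mTAZRP. Any two sites with different parameters form a uniform Macdonald pair, with $L_j=\{j\}$ and $c=0$.
\end{example}

\begin{example}\label{Ex:rat}
Take the rational type with $z=(0,2,4)$, $(g_1,g_2,g_3)=(1,2,3)$ and $d=1$. When all three customers are present, they leave station $f$ at rates $(\frac34,\frac94,\frac{15}2)$ and station $g$ at rates $(\frac38,\frac32,\frac{45}8)$. These two stations are not multiples of each other, and neither is a priority queue.
\end{example}

\section{Arrival, exit and swap operators}\label{S:3}
A {\em configuration} of the tandem is a pair $(A,B)$ of disjoint subsets of $I$, the contents of the first and second stations. We denote the corresponding row vector by $\bra{A,B}$ and the all-ones column vector by $\one$.

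\begin{definition}[Operators $\alpha_i$, $\delta_j$ and $Q$]
For the tandem $(f,g)$, let
\begin{align*}
\bra{A,B}\alpha_i&=\bra{A+i,B},\qquad\qquad \bra{A,B}\delta_j=g(B,j)\bra{A,B-j},\\
\bra{A,B}Q&=\sum_{j\in A}f(A,j)\bra{A-j,B+j}-\big(r_f(A)+r_g(B)\big)\bra{A,B}.
\end{align*}
The first expression is zero if $i\in A\cup B$, and the second is zero if $j\notin B$. Primes denote the corresponding operators for the tandem $(g,f)$; in particular $\alpha_i'=\alpha_i$.
\end{definition}

Fix the arrival times. Consider a history on $[0,u_0+\cdots+u_m]$ consisting of $m$ arrivals and exits, the $s$th of which occurs at time $u_0+\cdots+u_{s-1}$. Let $X_s$ be the operator $\alpha_i$ or $\delta_j$ of that event. The density of this history with respect to its exit times is
\begin{align}\label{E:density}
\bra{\es,\es}\,e^{u_0Q}X_1e^{u_1Q}\cdots X_me^{u_mQ}\,\one .
\end{align}

\begin{definition}[Swap operator]
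A {\em swap operator} for $(f,g)$ is a real matrix $K$, indexed by configurations, which preserves $A\cup B$, fixes every $\bra{A,\es}$, and satisfies
\begin{align}\label{E:swap}
\alpha_iK=K\alpha_i,\qquad \delta_jK=K\delta_j',\qquad QK=KQ'.
\end{align}
Its entries are allowed to be negative.
\end{definition}

\begin{lemma}\label{L:swap}
If $(f,g)$ has a swap operator $K$, then $K\one=\one$, and $f$ and $g$ are interchangeable.
\end{lemma}
\begin{proof}
The matrix $Q+\sum_j\delta_j$ generates the tandem without arrivals, which is almost surely absorbed at $(\es,\es)$. By \eqref{E:swap}, the function $K\one$ is harmonic for this chain. It equals $1$ at $(\es,\es)$, so $K\one=\one$.

Now replace $\one$ by $K\one$ in \eqref{E:density} and move $K$ to the left. Every operator acquires a prime, and $\bra{\es,\es}K=\bra{\es,\es}$. Hence the two tandems have the same densities.
\end{proof}

\section{Roadmap for the proofs of Theorems \ref{T:ring} and \ref{T:main}}\label{S:4}
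Theorem \ref{T:ring} and the sufficiency in Theorem \ref{T:main} both come from an explicit swap operator. Write $f^B=\prod_{j\in B}f_j$ and $g^C=\prod_{j\in C}g_j$. For a uniform Macdonald pair, let
\[
\gamma(M)=\prod_{s=0}^{|M|-1}(d+e[s]).
\]
For a non-uniform pair, let $\gamma(\es)=1$ and $\gamma(M)=d\prod_{i\in M-i_0}(y_{\lev(i)}+d)$, where $i_0$ is any element of $M$ of smallest level.

\begin{theorem}\label{T:K}
Every Macdonald pair has the swap operator
\begin{align}\label{E:K}
\bra{A,B}K=\sum_{M\sqcup C=B}\gamma(M)\,a(M,C)\,\frac{g^C}{f^B}\,\bra{A\cup M,C}.
\end{align}
\end{theorem}

For necessity, we first expand the densities \eqref{E:density} at small times. This forces the rates to be multiplicative and gives three relations for every three customers. For rates of the form \eqref{E:form}, put
\[
e_{ij}=e_{ji}=g_ip_{ji}+g_jp_{ij}=g_i+g_j-r_g(ij).
\]
Call $i$ and $j$ {\em adjacent} if $p_{ij}\ne0$ or $p_{ji}\ne0$.

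\begin{theorem}\label{T:rel}
If $f$ and $g$ are interchangeable, then $I$ splits into non-interacting blocks such that each block $J$ has one of two properties. Either $f=g$ on $J$, or $J$ is connected under adjacency, \eqref{E:form} holds on $J$ with $d\ne0$, and all distinct $i,j,k\in J$ satisfy
\begin{align}
p_{ji}p_{ki}&=p_{kj}p_{ji}+p_{jk}p_{ki},\label{E:R1}\\
p_{ki}p_{kj}&=p_{ji}p_{kj}+p_{ij}p_{ki},\label{E:R2}\\
a_{ji}p_{ki}\,(e_{ij}-e_{jk})&=0.\label{E:R3}
\end{align}
\end{theorem}

We then solve these relations.

\begin{theorem}\label{T:solve}
On every block of the second kind in Theorem \ref{T:rel}, $(f,g)$ is a Macdonald pair.
\end{theorem}

\section{Swap operator of a Macdonald pair}\label{S:5}
\subsection{Partial fraction identities}
For a nonempty set $S$, let $\tp(S)$ be the smallest level of an element of $S$.

\begin{lemma}\label{L:pf}
For a Macdonald pair and disjoint sets $A$ and $C$,
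\begin{align}\label{E:pf}
\sum_{j\in A}a(A-j,j)\,a(j,C)-\sum_{i\in C}a(A,i)\,a(i,C-i)=[|A|]-[|C|].
\end{align}
Moreover, $r_f(S)=r_g(S)+d\,[|S|]$, and
\begin{align}
r_g(S)&=\sum_{j\in S}g_j-e\sum_{s=0}^{|S|-1}[s]&&\text{if the pair is uniform},\label{E:runif}\\
r_g(S)&=y_{\tp(S)}+\sum_{j\in S}v_j&&\text{if $t=0$ and $S\ne\es$}.\label{E:rzero}
\end{align}
\end{lemma}
\begin{proof}
The argument is algebraic and does not use the signs of the rates. We begin with a single trigonometric level and $t\ne1$, where the standard residue computation applies. Let
\[
\phi(z)=\prod_{j\in A}\frac{tz-z_j}{z-z_j}\prod_{i\in C}\frac{tz_i-z}{z_i-z}.
\]
The residues of $\phi(z)/z$ are $t^{|C|}$ at $0$, $(t-1)a(A-j,j)a(j,C)$ at $z_j$, and $(1-t)a(A,i)a(i,C-i)$ at $z_i$. They sum to $\phi(\infty)=t^{|A|}$, which gives \eqref{E:pf}.

For $A=S$ and $C=\es$, the residues of $\phi(z)/z^2$ sum to zero, and $\phi'(0)=(1-t)\sum_{j\in S}z_j^{-1}$. We therefore have
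\begin{align}\label{E:sums}
\sum_{j\in S}a(S-j,j)=[|S|],\qquad \sum_{j\in S}v_j\,a(S-j,j)=\sum_{j\in S}v_j .
\end{align}
The case $t=1$ follows by continuity. For several levels, replace $z_j$ by $\epsilon^{1-\lev(j)}z_j$ and let $\epsilon\to0$. So \eqref{E:pf} and \eqref{E:sums} hold for every trigonometric pair.

The formula for $r_f$ follows from \eqref{E:sums}. So does \eqref{E:runif}, because $[m]=m-(1-t)\sum_{s<m}[s]$. When $t=0$, we have $a(S-j,j)=0$ unless $\lev(j)=\tp(S)$, and this gives \eqref{E:rzero}.

Finally, the rational type is the limit as $\epsilon\to0$ of the single-level trigonometric type with parameters $\exp(\epsilon)$, $\exp(\epsilon z_j)$, $y+c/\epsilon$ and $-c/\epsilon$ in place of $t$, $z_j$, $y$ and $c$. In this limit $e\to-c$, and the stated identities are preserved.
\end{proof}

\subsection{Proof of Theorem \ref{T:K}}
The matrix \eqref{E:K} preserves $A\cup B$ and fixes $\bra{A,\es}$. It commutes with $\alpha_i$ because its coefficients do not involve $A$.

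Let $j\in B$ and $M\sqcup C=B-j$. The coefficient of $\bra{A\cup M,C}$ in both $\bra{A,B}\delta_jK$ and $\bra{A,B}K\delta_j'$ is
\[
\gamma(M)\,a(M,C)\,a(M,j)\,a(C,j)\,g^{C+j}/f^{B-j}.
\]
Hence $\delta_jK=K\delta_j'$.

It remains to compare $\bra{A,B}QK$ with $\bra{A,B}KQ'$. Two kinds of configurations occur. The first kind is $(A\cup M-j,\,C+j)$ with $j\in A$ and $M\sqcup C=B$. Its coefficient on both sides is
\[
\gamma(M)\,a(M,C)\,a(M,j)\,a(A-j,j)\,g^{C+j}/f^B.
\]
The second kind is $(A\cup M,C)$ with $M\sqcup C=B$. In $QK$, it arises from the diagonal of $Q$, or by moving some $j\in A$ forward and then $M+j$ back. In $KQ'$, it arises from the diagonal of $Q'$, or by moving $M+i$ back for some $i\in C$ and then $i$ forward. Every term contains the factor $a(M,C)g^C/f^B$. It thus suffices to prove, whenever $a(M,C)\ne0$, that
\begin{multline}\label{E:star}
\sum_{j\in A}\gamma(M+j)\,a(A-j,j)\,a(j,C)-\sum_{i\in C}\gamma(M+i)\,a(A,i)\,a(i,C-i)\\
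=\gamma(M)\big(r_f(A)-r_g(A\cup M)+r_g(M\cup C)-r_f(C)\big).
\end{multline}
Put $m=|A|$, $m'=|C|$ and $k=|M|$.

Case (I): The pair is uniform. By \eqref{E:pf}, the left-hand side of \eqref{E:star} is $\gamma(M)(d+e[k])([m]-[m'])$. By \eqref{E:runif}, the bracket on the right equals
\[
d([m]-[m'])+e\sum_{s=0}^{k-1}\big([m+s]-[m'+s]\big)=(d+e[k])([m]-[m']).
\]

Case (II): The pair is non-uniform and $M=\es$. Since $\gamma(\{j\})=d$, both sides equal $d([m]-[m'])$.

Case (III): The pair is non-uniform and $M\ne\es$. Here $t=0$, so $[m]$ is $0$ if $A=\es$ and $1$ otherwise, and similarly for $[m']$. Let $\xi_s=y_s+d$ and $w=\tp(M)$. Let $u=\tp(A)$ if $A\ne\es$, and $u=w$ otherwise. By definition,
\[
\gamma(M+j)=\gamma(M)\,\xi_{\max(w,\lev(j))}.
\]
As $a(M,C)\ne0$, every element of $C$ has level at most $w$. Only elements $j$ of level $u$ contribute to the first sum in \eqref{E:star}.

If $u\le w$, the left-hand side of \eqref{E:star} is $\gamma(M)\xi_w([m]-[m'])$ by \eqref{E:pf}. If $u>w$, then $a(j,C)=a(A,i)=1$. Applying \eqref{E:pf} with one set empty to each sum gives $\gamma(M)(\xi_u[m]-\xi_w[m'])$. In both situations the left-hand side is
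\[
\gamma(M)\big(\xi_{\max(u,w)}[m]-\xi_w[m']\big).
\]
On the right-hand side, the terms $v_j$ from \eqref{E:rzero} cancel. Without them, $r_f(A)-r_g(A\cup M)$ equals $\xi_{\max(u,w)}[m]-y_w$, and $r_g(M\cup C)-r_f(C)$ equals $y_w-\xi_w[m']$. This proves \eqref{E:star}. \qed

\begin{example}
In Example \ref{Ex:rat} we have $d=1$ and $e=-\frac12$, so that
\[
\bra{3,12}K=\tfrac13\bra{3,12}+\tfrac1{12}\bra{23,1}+\tfrac12\bra{13,2}+\tfrac1{12}\bra{123,\es}.
\]
The coefficients sum to one, in accordance with Lemma \ref{L:swap}.
\end{example}

\section{Constraints on interchangeable stations}\label{S:6}
\subsection{Equivalent vectors}
For $U\subseteq I$, a {\em $U$-vector} is a linear combination of vectors $\bra{A,B}$ with $A\cup B=U$. For two $U$-vectors, we write $\nu\equiv\nu'$ if
\[
\nu W\one=\nu'W'\one
\]
for every word $W$ in the letters $Q$, $\delta_j$ and $\alpha_i$ ($i\notin U$) that uses each $\alpha_i$ at most once. The left member of an equivalence always refers to the tandem $(f,g)$, and the right member to $(g,f)$.

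Equivalences of $U$-vectors can be combined linearly. Moreover, $\nu\equiv\nu'$ implies $\nu Q\equiv\nu'Q'$, and it implies $\nu\alpha_i\equiv\nu'\alpha_i$ for $i\notin U$.

\begin{lemma}\label{L:equiv}
If $f$ and $g$ are interchangeable, then $\bra{S,\es}\equiv\bra{S,\es}$ for all $S\subseteq I$.
\end{lemma}
\begin{proof}
It is enough to treat $S=\es$. Let $X_1,\ldots,X_m$ be arrival and exit operators in which no arrival is repeated. If some customer exits twice, or exits without having arrived, then \eqref{E:density} vanishes for both tandems. Otherwise, for each choice of arrival times, the two densities \eqref{E:density} agree for almost all exit times. By continuity they agree for all positive $u_0,\ldots,u_m$. They are entire functions of these variables, and their Taylor coefficients give the required equalities.
\end{proof}

\subsection{Proof of Theorem \ref{T:rel}}
Applying $Q\delta_j\one$ to Lemma \ref{L:equiv} gives $f(S,j)g_j=g(S,j)f_j$. We may therefore write
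\[
f(S,j)=f_j\,h(S,j),\qquad g(S,j)=g_j\,h(S,j).
\]
Put $a_{ij}=h(ij,j)$ and $d_j=f_j-g_j$. Note that $a_{ij}+a_{ji}>0$, since $r_g(ij)>0$.

Apply $Q$ to $\bra{i,\es}\equiv\bra{i,\es}$, add $f_i\bra{i,\es}$ to both sides, and let the customers of a set $T\not\ni i$ arrive. We obtain
\begin{align}\label{E:E1}
f_i\bra{T,i}\equiv g_i\bra{T,i}+d_i\bra{T+i,\es}.
\end{align}
A further application of $Q$ yields
\begin{multline}\label{E:E2}
f_i\Big(\sum_{j\in T}f(T,j)\bra{T-j,ij}-(r_f(T)+g_i)\bra{T,i}\Big)\\
\equiv g_i\Big(\sum_{j\in T}g(T,j)\bra{T-j,ij}-(r_g(T)+f_i)\bra{T,i}\Big)\\
+d_i\Big(\sum_{j\in T+i}g(T+i,j)\bra{T+i-j,j}-r_g(T+i)\bra{T+i,\es}\Big).
\end{multline}
Apply $\delta_j\one$ for $j\in T$ and divide by $f_jg_j$. Separately, apply $\delta_i\one$ and divide by $f_ig_i$. The results are
\begin{align}
d_i\big(h(T+i,j)-a_{ij}\,h(T,j)\big)&=0,\label{E:N1}\\
\sum_{j\in T}d_j\,h(T,j)\,p_{ji}&=d_i\big(1-h(T+i,i)\big).\label{E:N2}
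\end{align}

{\em The blocks.} Taking $T=\{j\}$ in \eqref{E:N2} gives $(d_j-d_i)p_{ji}=0$. So adjacent customers have the same value of $d$. Let $Z=\{j:d_j=0\}$. By \eqref{E:N1},
\[
h(S,j)=h\big((S\cap Z)\cup\{j\},\,j\big)\prod_{i\in S\setminus Z,\ i\ne j}a_{ij}.
\]
For $j\in Z$, the product equals $1$. For $j\notin Z$, the first factor equals $1$ by \eqref{E:N2} with $T=S\cap Z$.

Consequently, $Z$ and the connected components of $I\setminus Z$ are non-interacting blocks. We have $f=g$ on $Z$, and \eqref{E:form} holds on each component with a constant $d\ne0$. Fix such a component and distinct $i,j,k$ in it.

{\em The first relation.} Equation \eqref{E:N2} with $T=\{j,k\}$ reads $a_{kj}p_{ji}+a_{jk}p_{ki}=1-a_{ji}a_{ki}$. This is \eqref{E:R1}.

{\em The second relation.} Take $T=\{j\}$, and add $f_j+g_i$ times \eqref{E:E1} to \eqref{E:E2}. Since $f_j+g_i=g_j+f_i$, we find
\[
f_if_j\bra{\es,ij}\equiv g_ig_j\bra{\es,ij}+dg_ia_{ji}\bra{j,i}+dg_ja_{ij}\bra{i,j}+d(d+e_{ij})\bra{ij,\es}.
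\]
Applying $\alpha_kQ$ gives
\begin{align}\label{E:E4}
&f_if_j\Big(f_k\bra{\es,ijk}-(f_k+r_g(ij))\bra{k,ij}\Big)\notag\\
&\quad\equiv g_ig_j\Big(g_k\bra{\es,ijk}-(g_k+r_f(ij))\bra{k,ij}\Big)+d(d+e_{ij})\bra{ijk,\es}Q'\\
&\qquad+dg_ia_{ji}\Big(g_ja_{kj}\bra{k,ij}+g_ka_{jk}\bra{j,ik}-(r_g(jk)+f_i)\bra{jk,i}\Big)\notag\\
&\qquad+dg_ja_{ij}\Big(g_ia_{ki}\bra{k,ij}+g_ka_{ik}\bra{i,jk}-(r_g(ik)+f_j)\bra{ik,j}\Big).\notag
\end{align}
Now apply $\delta_i\delta_j\one$ and divide by $f_if_jg_ig_j$. Using $r_f(ij)-r_g(ij)=d(a_{ij}+a_{ji})$, we get
\[
d\,a_{ji}\big(a_{ki}a_{kj}-1+a_{ji}p_{kj}+a_{ij}p_{ki}\big)=0.
\]
The bracket is symmetric in $i$ and $j$, and $a_{ij}+a_{ji}>0$. Hence
\begin{align}\label{E:R2a}
a_{ji}p_{kj}+a_{ij}p_{ki}=1-a_{ki}a_{kj},
\end{align}
which is \eqref{E:R2}.

{\em The third relation.} Apply $\delta_i\one$ to \eqref{E:E4} and divide by $f_ig_i$. Both sides contain the factor $a_{ji}$. If it is nonzero, then
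\begin{multline*}
-f_j\big(f_kp_{ki}+r_g(ij)\big)=-g_j\big(g_kp_{ki}+r_f(ij)\big)\\
+d\Big(g_j(a_{ji}a_{kj}+a_{ij}a_{ki})+g_ka_{jk}a_{ki}-r_g(jk)-f_i+(d+e_{ij})a_{ki}\Big).
\end{multline*}
Subtract the right-hand side, divide by $d$, and use \eqref{E:R2a}. This gives
\[
-(g_j+g_k+d)p_{ki}+g_j(1-a_{ki}a_{kj})-g_ka_{jk}a_{ki}+r_g(jk)+f_i-r_g(ij)-(d+e_{ij})a_{ki}=0.
\]
Here $f_i-r_g(ij)=d+e_{ij}-g_j$ and $g_ja_{kj}+g_ka_{jk}=r_g(jk)$. The left-hand side is therefore
\[
p_{ki}\big(r_g(jk)-g_j-g_k+e_{ij}\big)=p_{ki}(e_{ij}-e_{jk}).
\]
This proves \eqref{E:R3}. \qed

\subsection{Proof of Theorem \ref{T:solve}}
The statement is clear for $|J|=1$, so assume $|J|\ge2$. We determine $t$, then the $a_{ij}$, and finally the $g_j$.

{\em The parameter $t$.} Let $s_{ij}=p_{ij}+p_{ji}$. Subtracting \eqref{E:R2} from \eqref{E:R1} gives $p_{ki}(s_{ij}-s_{jk})=0$. So $s_{ij}=s_{kj}$ whenever $i$ and $k$ are adjacent.

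Moving $i$ along a shortest path towards $j$ shows that every $s_{ij}$ equals the value of $s$ on some adjacent pair. If $j$ is adjacent to both $i$ and $k$, then $s_{ij}=s_{ik}=s_{jk}$. As $J$ is connected, $s_{ij}$ is a constant, which we call $1-t$. Then $1+t=a_{ij}+a_{ji}>0$.

{\em The coefficients $a_{ij}$.} Suppose $t=1$, so that $p_{ji}=-p_{ij}$. Then \eqref{E:R1} reads $p_{ji}p_{ki}=p_{kj}(p_{ji}-p_{ki})$. Two customers adjacent to a third are thus adjacent, and so all $p_{ij}$ are nonzero. Dividing gives $p_{kj}^{-1}=p_{ki}^{-1}-p_{ji}^{-1}$. Hence $p_{kj}^{-1}=z_k-z_j$ for some distinct numbers $z_j$, which is the rational type.

Suppose $t\ne1$, and let $\pi_{ij}=p_{ij}/(1-t)$. Then $\pi_{ij}+\pi_{ji}=1$, and \eqref{E:R1} is equivalent to
\begin{align}\label{E:cocycle}
\pi_{ij}\pi_{jk}\pi_{ki}+\pi_{ji}\pi_{kj}\pi_{ik}=0.
\end{align}
Write $i\preceq j$ if $i=j$ or $\pi_{ij}\ne0$. This relation is total. It is also transitive: if $\pi_{ij}\pi_{jk}\ne0$ and $\pi_{ik}=0$, then $\pi_{ki}=1$, contradicting \eqref{E:cocycle}. Let $L_1\prec\cdots\prec L_b$ be its equivalence classes.

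If $\lev(i)<\lev(j)$, then $\pi_{ji}=0$ and $\pi_{ij}=1$, so $a_{ij}=t$ and $a_{ji}=1$. Within a level, the nonzero numbers $u_{ij}=-\pi_{ji}/\pi_{ij}$ satisfy $u_{ij}u_{ji}=1$ and $u_{ij}u_{jk}u_{ki}=1$. Hence $u_{ij}=z_i/z_j$ for some nonzero $z_j$. Since $\pi_{ij}(1-u_{ij})=1$, these numbers are distinct and $\pi_{ij}=z_j/(z_j-z_i)$. This is the trigonometric type.

{\em The rates $g_j$ for $t\ne0$.} We regard the rational type as having one level. Observe that $a_{ji}=0$ only if $i$ and $j$ lie in the same level and $z_j=tz_i$ (or $z_j=z_i+1$ in the rational type). We claim that $e_{ij}=e_{jk}$ for all distinct $i,j,k$.

If $i$ and $k$ lie in the same level, then $p_{ki}p_{ik}\ne0$, and at most one of $a_{ji}$ and $a_{jk}$ vanishes. The claim follows from \eqref{E:R3}, possibly with $i$ and $k$ exchanged.

Otherwise we may assume $\lev(k)<\lev(i)$, so that $p_{ki}\ne0$. The claim follows from \eqref{E:R3} unless $a_{ji}=0$. In that event $i$ and $j$ lie in the same level, so $e_{ik}=e_{jk}$ by the previous case. Also $a_{ij}p_{kj}=(1+t)(1-t)\ne0$, so \eqref{E:R3} with $i$ and $j$ exchanged gives $e_{ij}=e_{ik}$. This proves the claim.

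Thus $e_{ij}$ is a constant $e$. In the rational type, this says $g_j-g_i=e(z_i-z_j)$, and $g_j$ is affine in $z_j$. In the trigonometric type, put $y=e/(1-t)$ and $v_j=g_j-y$. Then $v_ip_{ji}+v_jp_{ij}=0$. This gives $v_j=0$ when $\lev(i)<\lev(j)$, and $v_iz_i=v_jz_j$ within a level. Hence $v_j=c/z_j$ on $L_1$ and $v_j=0$ elsewhere.

{\em The rates $g_j$ for $t=0$.} For $i,j,k\in L_1$ we have $a_{ji}p_{ki}\ne0$. So $e_{ij}$ is constant on $L_1$, and $g_j=y_1+c/z_j$ there, as above.

Let $i,j\in L_s$ with $s>1$, and choose $k\in L_1$. Again $a_{ji}p_{ki}\ne0$, so $e_{ij}=e_{jk}=g_j$. By symmetry $e_{ij}=g_i$. Hence $g$ is constant on $L_s$. \qed

\section{Proofs of Theorems \ref{T:ring} and \ref{T:main}}\label{S:7}
{\em Proof of Theorem \ref{T:main}.} Necessity follows from Theorems \ref{T:rel} and \ref{T:solve}. For sufficiency, we may treat each block separately, since blocks evolve independently. There is nothing to prove if $f=g$. For a Macdonald pair, apply Theorem \ref{T:K} and Lemma \ref{L:swap}. \qed

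\medskip
{\em Proof of Theorem \ref{T:ring}.} We work with the labelled process of Example \ref{Ex:zrp}. To prove symmetry, it suffices to exchange $x_k$ and $x_{k+1}$, where $\ell<k<n$ and $x_k\ne x_{k+1}$. Primes refer to the process after this exchange. Let $K$ be the swap operator \eqref{E:K}, acting on the contents of sites $k$ and $k+1$.

Write the generator as
\[
G=H+\sum_{m\ne k}\sum_jR_{m,j},
\]
where $R_{m,j}$ is the off-diagonal part that moves particle $j$ from site $m$ to site $m+1$. Then $H$ is the sum of $Q$, acting on sites $k$ and $k+1$, and a diagonal matrix depending only on the other sites. On sites $k$ and $k+1$, the matrix $R_{k-1,j}$ acts as $\alpha_j$, the matrix $R_{k+1,j}$ acts as $\delta_j$, and every other $R_{m,j}$ acts trivially. By \eqref{E:swap},
\begin{align}\label{E:ringswap}
HK=KH',\qquad R_{m,j}K=KR'_{m,j},\qquad GK=KG'.
\end{align}

Record the initial contents of the sites other than $k$ and $k+1$, together with the time, origin and label of every jump that does not start at site $k$. This record determines the path on sites $1,\ldots,\ell$. For an initial law $\nu$, its density on a finite time interval is
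\[
\nu\,P\,e^{u_0H}R_{m_1,j_1}e^{u_1H}\cdots R_{m_s,j_s}e^{u_sH}\,\one,
\]
where $P$ is the diagonal projection onto the recorded initial contents. The matrix $P$ commutes with $K$, and $K\one=\one$. By \eqref{E:ringswap}, this density equals the primed density with $\nu K$ in place of $\nu$.

For (1), note that the state with all particles at site $1$ can be reached from every state, by emptying the sites $2,\ldots,n$ in turn. So the left kernel of $G'$ is one-dimensional, and it is spanned by the stationary law $\nu'$. If $\nu$ is stationary for $G$, then $\nu KG'=\nu GK=0$ and $\nu K\one=1$. Hence $\nu K=\nu'$, which proves (1).

For (2), suppose that the sites $\ell+2,\ldots,n$ are initially empty. Then site $k+1$ is empty, so $\nu K=\nu$ and the symmetry follows.

Conversely, suppose that the last initially occupied site is $k\ge\ell+2$, and that it holds $b$ particles. Consider the event that a particle enters site $1$ by time $u$, which is determined by the path on sites $1,\ldots,\ell$. As $u\to0$, its probability is
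\[
\frac{[b]}{x_kx_{k+1}\cdots x_n}\cdot\frac{u^{n-k+1}}{(n-k+1)!}+O(u^{n-k+2}).
\]
This is not symmetric in $x_{\ell+1}$ and $x_k$. \qed

\begin{remark}
The geometric rates of the mTAZRP are forced. Suppose that the $a$th strongest customer present is served at rate $xw_a$ in one station and $yw_a$ in the other, with $x\ne y$ and $w_1=1$. If the stations are interchangeable, then \eqref{E:N1} gives $w_a=w_2^{a-1}$ for all $a\le|I|$.

Multiplicative rates alone are not enough. Suppose that customer $1$ multiplies the rates of customers $2$ and $3$ by $t\ne1$, and that there is no other interaction. Then \eqref{E:R1} holds, but \eqref{E:R2} fails for $k=1$. Two such stations with different speeds are not interchangeable.
\end{remark}

\begin{remark}
Theorem \ref{T:main} concerns distinguishable customers who leave one at a time, at rates determined by the set of customers present. We do not classify stations with batch departures, or stations that remember the order of arrival.
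\end{remark}

\begin{thebibliography}{99}
\bibitem{ANP} A. Aggarwal, M. Nicoletti and L. Petrov, Colored interacting particle systems on the ring: stationary measures from Yang--Baxter equations, arXiv:2309.11865.
\bibitem{An} V. Anantharam, Probabilistic proof of the interchangeability of $\cdot/M/1$ queues in series, Queueing Systems 2 (1987), 387--392.
\bibitem{AMM} A. Ayyer, O. Mandelshtam and J. B. Martin, Modified Macdonald polynomials and the multispecies zero range process: II, arXiv:2209.09859.
\bibitem{AM} A. Ayyer and J. B. Martin, The inhomogeneous multispecies PushTASEP: dynamics and symmetry, arXiv:2310.09740.
\bibitem{KMMO} A. Kuniba, V. V. Mangazeev, S. Maruyama and M. Okado, Stochastic $R$ matrix for $U_q(A_n^{(1)})$, Nuclear Phys. B 913 (2016), 248--277.
\bibitem{Le} T. Lehtonen, On the ordering of tandem queues with exponential servers, J. Appl. Probab. 23 (1986), 115--129.
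\bibitem{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
\bibitem{MP} J. B. Martin and B. Prabhakar, Fixed points for multi-class queues, arXiv:1003.3024.
\bibitem{Pe} L. Petrov, Parameter permutation symmetry in particle systems and random polymers, SIGMA 17 (2021), 021.
\bibitem{PS} L. Petrov and A. Saenz, Rewriting history in integrable stochastic particle systems, arXiv:2212.01643.
\bibitem{Ta} Y. Takeyama, Algebraic construction of multi-species $q$-Boson system, arXiv:1507.02033.
\bibitem{TW} P. Tsoucas and J. Walrand, On the interchangeability and stochastic ordering of $\cdot/M/1$ queues in tandem, Adv. Appl. Probab. 19 (1987), 515--520.
\bibitem{W79} R. R. Weber, The interchangeability of $\cdot/M/1$ queues in series, J. Appl. Probab. 16 (1979), 690--695.
\bibitem{W92} R. R. Weber, The interchangeability of tandem queues with heterogeneous customers and dependent service times, Adv. Appl. Probab. 24 (1992), 727--737.
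\end{thebibliography}

\end{document}
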